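# A short proof of the Szlenk index formula for $C(K)\widehat\otimes_\pi C(L)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey, Galego and Samuel proved that $Sz(C(K)\widehat\otimes_\pi C(L))=\max\{Sz(C(K)),Sz(C(L))\}$ for all compact Hausdorff spaces $K,L$. We prove this directly from the definition of the Szlenk index. Every bilinear form is controlled by a measure, and one compactness argument shows that control is preserved by Szlenk derivation. The proof uses no trees, games or renormings, and Khintchine's inequality suffices in place of Grothendieck's. A supplement recovers their renorming theorem, with an explicit norm.

## 1. Introduction

Scalars are real or complex. Throughout, $K$ and $L$ are nonempty compact Hausdorff spaces, $M=K\sqcup L$ is their disjoint union, and
$$X=C(K)\widehat\otimes_\pi C(L).$$

Let $E$ be a Banach space, $A\subset E^*$ a weak\* compact set, and $\varepsilon>0$. The set $s_\varepsilon(A)$ consists of the points of $A$ all of whose relative weak\* neighbourhoods have diameter greater than $\varepsilon$. Iterating, with intersections at limit ordinals, gives weak\* compact sets $s^\alpha_\varepsilon(A)$, which increase with $A$. Let $Sz(E,\varepsilon)$ be the least $\alpha$ with $s_\varepsilon^\alpha(B_{E^*})=\varnothing$, or $\infty$ if there is none. The Szlenk index is $Sz(E)=\sup_{\varepsilon>0}Sz(E,\varepsilon)$.

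**Theorem 1.** *For all $K$ and $L$,*
$$Sz(X)=\max\{Sz(C(K)),Sz(C(L))\}.$$
*Moreover, if $K$ and $L$ are scattered, then for every $\varepsilon>0$,*
$$Sz(X,\varepsilon)\le Sz\big(C(M),(\varepsilon/96)^2\big).\tag{1}$$

### Previous work

The index of $C(K)$ was computed by Samuel [13] for countable $K$ and by Causey [2] in general. Shorter proofs are due to Hájek and Lancien [9] for countable $K$ and to Causey [3] in general. These results concern a single factor.

Dilworth and Kutzarova [8] showed that $c_0\widehat\otimes_\pi c_0$ has an equivalent asymptotically uniformly smooth norm of power type 2.

The equality in Theorem 1 is due to Causey, Galego and Samuel [6], who deduce it from a transfinite renorming theorem. Their argument uses:

- determinacy of closed games;
- special trees carrying convex coefficients, and a Ramsey-type theorem for them from [4];
- a characterization of renormability by games;
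- a winning strategy built from the Grasberg norm;
- Grothendieck's theorem.

Their sequel [7] develops finer invariants for countable compacta using Schreier families. I know of no shorter proof of the general formula than that of [6].

### What is new

The new ingredient is Lemma 3, which transfers Szlenk derivations from bilinear forms to measures. It compares the two indices without computing either, so none of the machinery above is needed. It also gives the estimate (1), which does not appear in [6].

**Section 2 is the entire proof of Theorem 1.** Section 3 is not needed for it, and shows that the same lemma also yields the renorming theorem of [6].

Dominating measures and the space $K\sqcup L$ already appear in [6]. There the measures are used to estimate sequences of tensors. Here we take derivations of the set of measures itself.

### Facts used

Besides textbook functional analysis, Section 2 uses two standard facts.

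**(F1)** The Szlenk index is an isomorphic invariant, does not increase on passing to subspaces, and satisfies $Sz(E_1\oplus E_2)=\max\{Sz(E_1),Sz(E_2)\}$. See [1, Proposition 1.1] and [9, Proposition 2.4].

**(F2)** Every Radon measure on a scattered compact Hausdorff space $S$ is purely atomic, so $C(S)^*=\ell_1(S)$. See Rudin [12].

## 2. Proof of Theorem 1

In the two lemmas, $K$ and $L$ are scattered. We identify $X^*$ with the space of bounded bilinear forms on $C(K)\times C(L)$.

Say that a positive measure $\mu\in C(M)^*$ **controls** $b\in X^*$ if
$$|b(f,g)|^2\le\min\Big\{\int_K|f|\,d\mu,\ \int_L|g|\,d\mu\Big\}\qquad\text{for all } f\in B_{C(K)},\ g\in B_{C(L)}.$$
For a weak\* compact set $A$ of positive measures, let $\Phi(A)$ be the set of forms controlled by some member of $A$. Control is a weak\* closed condition on the pair $(b,\mu)$, and it implies $\|b\|^2\le\|\mu\|$. Hence $\Phi(A)$ is weak\* compact.

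**Lemma 2.** *Every $b\in X^*$ with $\|b\|\le 1/4$ is controlled by a probability measure.*

This is classical, and follows at once from Grothendieck's theorem [10, Theorem 5.5]. We include an elementary proof, which combines Orlicz's inequality with Pisier's argument for $(q,1)$-summing operators [11].

*Proof.* Assume $b\ne0$, and define $T:C(K)\to\ell_1(L)$ by $Tf=b(f,\cdot)$. Call a finite family $(f_j)$ in $C(K)$ *admissible* if $\sum_j|f_j|\le1$. For such a family, the inequalities of Minkowski and Khintchine give, with independent random signs,
$$\Big(\sum_j\|Tf_j\|^2\Big)^{1/2}\le\sum_{t\in L}\Big(\sum_j|Tf_j(t)|^2\Big)^{1/2}\le\sqrt3\;\mathbb E\Big\|T\sum_j\pm f_j\Big\|\le\frac{\sqrt3}4 .$$
Let $a>0$ be the supremum of the left side over all admissible families.

Each admissible family defines a seminorm $p(h)=a^{-1}(\sum_j\|T(hf_j)\|^2)^{1/2}$ on $C(K)$, with $p(h)\le\|h\|$. If $\|f\|\le1$, then $f$ together with the functions $(1-|f|)f_j$ is admissible. Hence
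$$a^{-2}\|Tf\|^2+p(1-|f|)^2\le1.$$

Choose such seminorms $p_n$ with $p_n(1)\to1$. By Hahn–Banach there are linear functionals $\lambda_n$ with $\lambda_n(1)=p_n(1)$ and $|\lambda_n(h)|\le p_n(h)$ for all $h$. A weak\* cluster point $\lambda$ satisfies $\|\lambda\|\le1=\lambda(1)$, so it is a probability measure on $K$. For $\|f\|\le1$,
$$\|Tf\|^2\le a^2\Big(1-\Big(1-\int|f|\,d\lambda\Big)^2\Big)\le2a^2\int|f|\,d\lambda\le\frac12\int|f|\,d\lambda .$$
Exchanging $K$ and $L$ gives a probability measure $\lambda'$ on $L$. Then $(\lambda+\lambda')/2$ controls $b$. ∎

**Lemma 3.** *Let $A$ be a weak\* compact set of positive measures on $M$. Let $\varepsilon>0$ and $\delta=(\varepsilon/24)^2$. Then for every ordinal $\alpha$,*
$$s_\varepsilon^\alpha(\Phi(A))\subset\Phi(s_\delta^\alpha(A)).$$

*Proof.* First let $\alpha=1$, and take $b\in s_\varepsilon(\Phi(A))$. There is a net $(b_i)$ in $\Phi(A)$ converging weak\* to $b$ with $\|b_i-b\|>\varepsilon/2$ for all $i$. Let $\mu_i\in A$ control $b_i$. After passing to a subnet, $(\mu_i)$ converges weak\* to some $\mu\in A$, which controls $b$. It suffices to show that $\mu\in s_\delta(A)$.

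Suppose not. Then $\|\mu_i-\mu\|\le\delta$ eventually, and we may assume this for all $i$.

By (F2), finite sets carry all but an arbitrarily small part of the mass of $\mu$. So $B_{C(K)}$ and $B_{C(L)}$ are totally bounded for the $L_1(\mu)$ seminorm. Choose finite $2\delta$-nets $F\subset B_{C(K)}$ and $G\subset B_{C(L)}$ for this seminorm.

Given $f\in B_{C(K)}$ and $g\in B_{C(L)}$, take nearest points $f'\in F$ and $g'\in G$. The functions $u=(f-f')/2$ and $v=(g-g')/2$ have supremum norm at most $1$. Their $L_1(\mu)$ norms are at most $\delta$, so their $L_1(\mu_i)$ norms are at most $2\delta$. Both for $d=b$ and for $d=b_i$, control therefore gives
$$|d(f,g)-d(f',g')|=2\,|d(u,g)+d(f',v)|\le4\sqrt{2\delta}.$$
Consequently
$$\|b_i-b\|\le\max_{(f',g')\in F\times G}|(b_i-b)(f',g')|+8\sqrt{2\delta}.$$
The maximum tends to $0$, and $8\sqrt{2\delta}<12\sqrt\delta=\varepsilon/2$. This contradiction proves the case $\alpha=1$.

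Now use induction on $\alpha$, the case $\alpha=0$ being trivial. For the successor step, apply the case just proved to $s_\delta^\alpha(A)$.

If $\alpha$ is a limit ordinal and $b\in s_\varepsilon^\alpha(\Phi(A))$, then the sets
$$\{\mu\in s_\delta^\beta(A):\mu\text{ controls }b\},\qquad\beta<\alpha,$$
are nonempty, weak\* compact and decreasing. A point of their intersection lies in $s_\delta^\alpha(A)$ and controls $b$. ∎

*Proof of Theorem 1.* Both factors embed in $X$, so $Sz(X)\ge\max\{Sz(C(K)),Sz(C(L))\}$.

If $K$ or $L$ is not scattered, the Dirac measures at the points of a nonempty perfect subset survive every derivation $s_1^\alpha$. Both sides are then $\infty$.

Otherwise let $P$ be the set of probability measures on $M$, and let $\delta=(\varepsilon/96)^2$. Lemmas 2 and 3 give
$$\tfrac14\,s_\varepsilon^\alpha(B_{X^*})=s_{\varepsilon/4}^\alpha\big(\tfrac14B_{X^*}\big)\subset s_{\varepsilon/4}^\alpha(\Phi(P))\subset\Phi(s_\delta^\alpha(P)).$$
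The last set is empty whenever $s_\delta^\alpha(B_{C(M)^*})$ is empty. This proves (1). Since $C(M)=C(K)\oplus_\infty C(L)$, (F1) now gives
$$Sz(X)\le Sz(C(M))=\max\{Sz(C(K)),Sz(C(L))\}.\qquad∎$$

## 3. Supplement: the renorming theorem

We recall the definitions from [6]. Write $S^{(\alpha)}$ for the Cantor–Bendixson derivatives of a compact space $S$, and $CB(S)$ for the least $\alpha$ with $S^{(\alpha)}=\varnothing$.

A *rooted tree* $\mathcal T$ is a set of finite sequences closed under taking initial segments. The initial segment order is written $\preceq$. The derived trees $\mathcal T^\alpha$ are obtained by repeatedly deleting maximal elements, with intersections at limit ordinals. The tree has *order* $\gamma$ if $\mathcal T^\gamma=\{\varnothing\}$. In the terminology of [6], this says that $\mathcal T\setminus\{\varnothing\}$ has rank $\gamma$.

A family $(x_t)_{\varnothing\ne t\in\mathcal T}$ is *weakly null* if, for every $\alpha$ and every $t\in\mathcal T^{\alpha+1}$, there is a net of immediate successors $t_i\in\mathcal T^\alpha$ of $t$ with $x_{t_i}\to0$ weakly.

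A Banach space $E$ is *$\xi$-2-asymptotically uniformly smooth* ($\xi$-2-AUS) if there is a constant $C$ such that
$$\inf\big\{\|y+\sigma x\|:\ t\in\mathcal T,\ x\in\operatorname{co}\{x_r:\varnothing\ne r\preceq t\}\big\}\le1+C\sigma^2\tag{2}$$
for all $y\in B_E$, all $\sigma>0$, and all weakly null families in $B_E$ indexed by a tree of order $\omega^\xi$.

Suppose that $\max\{CB(K),CB(L)\}<\omega^{\xi+1}$. Put $\gamma=\omega^\xi$, and choose an integer $k$ with $M^{(\gamma k)}=\varnothing$. Define
$$U_j=M\setminus M^{(\gamma j)}\quad(0\le j\le k),\qquad W(\mu)=\sum_{j=1}^k\mu(U_j),\qquad A=\{\mu\ge0:W(\mu)\le1\}.$$
The functional $W$ is a dual variant of the Grasberg norm used in [3, 6]. On positive measures it is weak\* lower semicontinuous and satisfies $\|\mu\|\le W(\mu)\le k\|\mu\|$. So the convex set $A$ is weak\* compact.

**Theorem 4.** *Under these assumptions, $|x|=\sup_{b\in\Phi(A)}|b(x)|$ is an equivalent $\xi$-2-AUS norm on $X$.*

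The existence of such a norm is the renorming theorem of [6]. To prove Theorem 4 we use the following one-factor estimate [2, 3], which is also used in [6].

**(F3)** If $S$ is compact Hausdorff and $CB(S)\le\omega^\xi$, then $Sz(C(S))\le\omega^\xi$.

The next lemma is a localization argument in the spirit of [9].

**Lemma 5.** *For $0<\eta<1$ we have $s_{6\eta}^\gamma(A)\subset(1-\eta)A$.*

*Proof.* Write $B=B_{C(M)^*}$. For every weak\* compact $D\subset C(M)^*$ and every $\alpha$,
$$s_{6\eta}^\alpha(D+\eta B)\subset s_\eta^\alpha(D)+\eta B.\tag{3}$$
Indeed, a point $z\in s_{6\eta}(D+\eta B)$ is the weak\* limit of a net $d_i+e_i$, with $d_i\in D$, $e_i\in\eta B$ and $\|d_i+e_i-z\|>3\eta$. Along a subnet, $d_i\to d\in D$ and $e_i\to e\in\eta B$ weak\*. Then $z=d+e$ and $\|d_i-d\|>\eta$, so $d\in s_\eta(D)$. Induction, with compactness at limit ordinals, gives (3).

Now let $\mu\in A$ with $W(\mu)>1-\eta$. We must show that $\mu\notin s_{6\eta}^\gamma(A)$. Since $\mu$ is regular and $M$ is zero-dimensional, there are clopen sets $V_j\subset U_j$ with $\sum_{j=1}^k\mu(V_j)>1-\eta$. Put
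$$N=\bigcup_{j=1}^k(V_j\setminus U_{j-1}).$$
The $j$th piece is a compact subset of $M^{(\gamma(j-1))}$, so its $\gamma$th derivative lies in $V_j\cap M^{(\gamma j)}=\varnothing$. Derivatives commute with finite unions of closed sets, so $N^{(\gamma)}=\varnothing$. By (F3), the set $D$ of measures in $B$ supported on $N$ satisfies $s_\eta^\gamma(D)=\varnothing$.

The set $O=\{\nu\in A:\sum_j\nu(V_j)>1-\eta\}$ is relatively weak\* open in $A$ and contains $\mu$. For $\nu\in O$,
$$\nu(M\setminus N)\le\sum_{j=1}^k\nu(U_j\setminus V_j)<\eta .$$
Thus $O\subset D+\eta B$. Since $O$ is relatively open, induction gives $O\cap s_{6\eta}^\alpha(A)\subset s_{6\eta}^\alpha(D+\eta B)$ for every $\alpha$. For $\alpha=\gamma$, the right side is empty by (3). ∎

The last lemma is a form of the known duality between asymptotic smoothness and Szlenk derivations (see [5]). We prove the implication we need.

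**Lemma 6.** *Let $E$ be a Banach space and $c>0$. Suppose that $\|x^*\|\le1-c\varepsilon^2$ whenever $\varepsilon>0$ and $x^*\in s_\varepsilon^\gamma(B_{E^*})$. Then (2) holds with $C=2/c$.*

*Proof.* Suppose the infimum in (2) equals $1+2\rho$ with $\rho>0$. By Hahn–Banach, for each $t\in\mathcal T$ the weak\* compact set
$$H_t=\{x^*\in B_{E^*}:\operatorname{Re}x^*(y+\sigma x_r)\ge1+2\rho\ \text{ whenever }\varnothing\ne r\preceq t\}$$
is nonempty. Cover $B_{E^*}$ by finitely many slabs
$$S_j=\{x^*\in B_{E^*}:(j-1)\rho\le1-\operatorname{Re}x^*(y)\le j\rho\},\qquad1\le j\le n,$$
and put $\varepsilon_j=j\rho/\sigma$. If $t\ne\varnothing$ and $x^*\in H_t\cap S_j$, then $\operatorname{Re}x^*(x_t)\ge\varepsilon_j+\rho/\sigma$.

We claim that $H_t$ meets $Z_\alpha=\bigcup_{j\le n}s_{\varepsilon_j}^\alpha(S_j)$ whenever $t\in\mathcal T^\alpha$. This is clear for $\alpha=0$. It passes to limit ordinals by compactness, since the union is finite.

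For $t\in\mathcal T^{\alpha+1}$, take immediate successors $t_i\in\mathcal T^\alpha$ with $x_{t_i}\to0$ weakly, and choose $x_i^*\in H_{t_i}\cap Z_\alpha$. Along a subnet, the $x_i^*$ lie in a single set $s_{\varepsilon_j}^\alpha(S_j)$ and converge weak\* to some $x^*\in H_t$. Then
$$\liminf_i\|x_i^*-x^*\|\ge\liminf_i\operatorname{Re}(x_i^*-x^*)(x_{t_i})>\varepsilon_j .$$
So $x^*\in Z_{\alpha+1}$, which proves the claim.

Taking $t=\varnothing$ and $\alpha=\gamma$, we obtain $j$ and $x^*\in s_{\varepsilon_j}^\gamma(S_j)$. Then
$$1-j\rho\le\|x^*\|\le1-c(j\rho/\sigma)^2,$$
so $\rho\le\sigma^2/c$. ∎

*Proof of Theorem 4.* The set $Q=\Phi(A)$ is weak\* compact and balanced. It is convex because $A$ is convex and control is a convex condition on $(b,\mu)$. Also $\Phi(\theta A)=\sqrt\theta\,Q$ for $\theta>0$.

Every probability measure lies in $kA$, so Lemma 2 gives
$$\frac1{4\sqrt k}B_{X^*}\subset Q\subset B_{X^*}.$$
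Thus $|\cdot|$ is an equivalent norm whose dual unit ball is $Q$.

For $0<\varepsilon<2$, put $\eta=(\varepsilon/24)^2/6$. Lemmas 3 and 5 give
$$s_\varepsilon^\gamma(Q)\subset\Phi(s_{6\eta}^\gamma(A))\subset\sqrt{1-\eta}\;Q\subset(1-\eta/2)\,Q.$$
For $\varepsilon\ge2$ the left side is empty.

Here diameters are measured in the original dual norm. Passing to the new dual norm multiplies them by at most $4\sqrt k$. So $(X,|\cdot|)$ satisfies the hypothesis of Lemma 6 with some $c>0$ depending only on $k$. ∎
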